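# The exact tails of the Quicksort distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine both tails of the limiting Quicksort distribution up to a factor 1 + o(1), together with the tails of its density and all its derivatives. This settles the two formulas that Knessl and Szpankowski predicted in 1999. Their right-tail formula is true. Their left-tail formula is false: the constant in the exponent must be replaced by a periodic function, which we prove is not constant. We deduce sharp large deviation estimates for the number of comparisons on $n$ keys.

## 1. Introduction

Let $X_n$ be the number of comparisons that Quicksort uses on $n$ randomly ordered keys. Put $\mu_n=\mathbb EX_n$ and $Z_n=(X_n-\mu_n)/(n+1)$. Régnier [9] and Rösler [10] proved that $Z_n$ converges in law to a centered variable $Z$. Rösler showed that $\psi(z)=\mathbb Ee^{zZ}$ is entire and that

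$$Z\overset d=UZ'+(1-U)Z''+g(U),\qquad g(u)=1+2u\ln u+2(1-u)\ln(1-u).\tag{1.1}$$

Here $U$ is uniform on $(0,1)$, $Z'$ and $Z''$ are copies of $Z$, and the three are independent. This is the main example in Alsmeyer and Dyszewski's study of thin-tailed fixed points of the smoothing transform [1].

Write $F_+(x)=\mathbb P(Z>x)$ and $F_-(x)=\mathbb P(Z<-x)$. With $\gamma$ denoting Euler's constant, put

$$\ell=2\ln2-1,\quad \Gamma=\frac{\ln 2}{\ell},\quad \alpha=2\gamma+\ell,\quad \lambda(z)=\frac{2e^z}{z},\quad J(z)=\int_1^z\lambda(s)\,ds .$$

For large $x$, let $w=w(x)>1$ solve $\lambda(w)=x$.

### Previous results

Using formal WKB expansions, Knessl and Szpankowski [7] predicted that, as $x\to\infty$,

$$F_-(x)\sim c_1\exp(-c_2e^{\Gamma x}),\tag{1.2}$$

$$F_+(x)\sim\frac{1}{w^2\sqrt{2\pi x}}\exp\big(-xw+J(w)-w^2-\alpha w+C_*\big),\tag{1.3}$$

for constants $c_1,c_2,C_*$. These predictions are restated in [6] and [3].

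Alsmeyer and Dyszewski [1] and Janson [6] proved that $\ln F_+(x)\sim-x\ln x$. Janson also proved $\ln F_+(x)\ge -x\ln x-x\ln\ln x-O(x)$ and

$$c\,e^{\Gamma x}\le-\ln F_-(x)\le C\,e^{\Gamma x}\ln x.\tag{1.4}$$

Fill and Hung extended these bounds to the density [2]. In [3] they proved $\ln\psi(t)=J(t)-t^2+O(t)$, and an upper bound on $F_+$ that matches (1.3) up to $O(\ln x)$ in the exponent. The lower bound on $F_+$ still had an error $O(x)$ in the exponent. Even the order of $\ln F_-$ was unknown: removing the factor $\ln x$ from (1.4) is posed as an open problem in [3].

For finite $n$, McDiarmid and Hayward [8] proved $\ln\mathbb P(|Z_n|>x)=-x(\ln x+O(\ln\ln\ln n))$ for $x$ up to about $2\ln n$. Fill and Hung [3] proved $\mathbb P(Z_n>x)\sim F_+(x)$ for $x$ up to about $\ln n/(2\ln\ln n)$. They also transferred (1.4) to $Z_n$ for $x$ up to about $\Gamma^{-1}\ln\ln n$.

### New results

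**Theorem 1 (left tail).** There is a positive, real-analytic, $\ell$-periodic and **non-constant** function $p$ with the following properties. The function $R(x)=p(x)e^{\Gamma x}$ satisfies $2R''>R'>0$, and for every fixed integer $k\ge0$,

$$(-1)^kF_-^{(k)}(x)\sim\frac2\pi\sqrt{\frac{2R''(x)}{R'(x)}-1}\;R'(x)^k\,e^{-R(x)}\qquad(x\to\infty).$$

In particular $-\ln F_-(x)\asymp e^{\Gamma x}$, and the same holds for the absolute derivatives. This solves the problem of Fill and Hung. However, $e^{-\Gamma x}\ln F_-(x)$ has no limit, so (1.2) fails even on the logarithmic scale.

**Theorem 2 (right tail).** There is a constant $C_*$ such that

$$\ln\psi(t)=J(t)-t^2-\alpha t-\ln t+C_*+O(t^4e^{-t})\qquad(t\to\infty),\tag{1.5}$$

and for every fixed integer $k\ge0$,

$$(-1)^kF_+^{(k)}(x)\sim\frac{w^{k-2}}{\sqrt{2\pi x}}\exp\big(-xw+J(w)-w^2-\alpha w+C_*\big)\qquad(x\to\infty).$$

**Theorem 3 (finite $n$).** Let $x=x_n\ge0$ and $n\to\infty$.

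* **(a)** If $x=o(\sqrt n/\ln n)$, then $\mathbb P(Z_n>x)\sim F_+(x)$.
* **(b)** If $e^{\Gamma x}=o(n^{1/4})$, then $\mathbb P(Z_n<-x)\sim F_-(x)$.
* **(c)** If $x\to\infty$ and $e^{\Gamma x}=o(n)$, then $-\ln\mathbb P(Z_n<-x)\sim R(x)$.

Since $X_n\ge n\log_2n-O(n)$, the probability in (c) vanishes once $e^{\Gamma x}\ge Cn$. So (c) covers the whole lower tail except its extreme edge.

Taking $x=\varepsilon\mu_n/(n+1)$ with fixed $\varepsilon>0$ gives $\mathbb P(X_n>(1+\varepsilon)\mu_n)$ up to a factor $1+o(1)$. For $\varepsilon<1/(2\Gamma)$ it also gives $-\ln\mathbb P(X_n<(1-\varepsilon)\mu_n)\asymp n^{2\Gamma\varepsilon}$.

Section 6 finds the order of the logarithmic left tail for the median-of-three and quadtree equations of [1].

We obtain $p$ and $C_*$ as limits. We do not give closed forms for them, and we do not estimate the amplitude of $p$.

The main tool for the left tail is the delay equation $H'(z)=H(z-1)^2$. Zacharovas [11] used its analogue for the characteristic function. Our comparison arguments at a first point of failure follow Janson [6], and are related to the supersolutions of [1].

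Throughout, $c$ and $C$ denote positive constants that may change from line to line.

## 2. Preliminaries

We use one result of Fill and Janson [4]: for every $q>0$, we have $|\psi(iy)|\le C_q(1+|y|)^{-q}$ for real $y$.

On the real line $\ln\psi$ is convex, with minimum $0$ at $0$. By (1.1),

$$\psi(z)=\int_0^1\psi(uz)\psi((1-u)z)e^{zg(u)}\,du.\tag{2.1}$$

For real $t$ and $\eta$, define

$$\pi_t(u)=\frac{\psi(ut)\psi((1-u)t)e^{tg(u)}}{\psi(t)},\qquad \Phi_\eta(t)=\frac{|\psi(t+i\eta t)|}{\psi(t)}\le1 .$$

Then $\pi_t$ is a symmetric probability density on $(0,1)$, and

$$\Phi_\eta(t)\le\int_0^1\Phi_\eta(ut)\,\Phi_\eta((1-u)t)\,\pi_t(u)\,du.\tag{2.2}$$

**Lemma 2.1.** For every $q>0$, we have $\Phi_\eta(t)\le C_q|\eta|^{-q}$ uniformly in $|t|\ge1$.

*Proof.* We treat $t\ge1$; negative $t$ is handled in the same way. The function $z\mapsto e^{z^2}\psi(z+iy)$ is bounded on $0\le\operatorname{Re}z\le4$, uniformly in $y$. On the imaginary axis it is $O((1+|y|)^{-2q})$. The three-lines theorem gives the claim for $1\le t\le2$.

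By (2.2), $\Phi_\eta(t)\le2\int_{1/2}^1\Phi_\eta(ut)\pi_t(u)\,du$. Hence the smallest maximizer of $\Phi_\eta$ on an interval $[1,T]$ cannot exceed $2$. ∎

Laplace inversion therefore gives, for $t\ge1$ and $k\ge0$, the absolutely convergent formula

$$(-1)^kF_\pm^{(k)}(x)=\frac{t^{k-1}\psi(\pm t)e^{-tx}}{2\pi}\int_{\mathbb R}\Big(1+\frac{iy}t\Big)^{k-1}\frac{\psi(\pm(t+iy))}{\psi(\pm t)}\,e^{-ixy}\,dy.\tag{2.3}$$

## 3. The right tail: proof of Theorem 2

### 3.1 A differential identity

Put $A(z)=z^{2z}\psi(z)$, with $A(0)=1$. For $z>0$, equation (2.1) reads $ze^{-z}A(z)=2\int_0^{z/2}A(s)A(z-s)\,ds$. Differentiating and then integrating by parts gives

$$(ze^{-z}A(z))'=2A(z)-A(z/2)^2+2\int_0^{z/2}A'(s)A(z-s)\,ds.$$

Divide by $ze^{-z}z^{2z}$. The terms containing $2\ln z+2$ cancel by (2.1), and we obtain

$$\begin{aligned}\psi'(z)={}&\Big(\lambda(z)+1-\frac1z\Big)\psi(z)-\frac{(e/4)^z}{z}\psi(z/2)^2\\&+2\int_0^{1/2}\big[\psi'(uz)+2\psi(uz)\ln u\big]\psi((1-u)z)e^{zg(u)}\,du.\end{aligned}\tag{3.1}$$

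By analyticity, (3.1) holds for $\operatorname{Re}z>0$.

### 3.2 The real axis

Let $m=\psi'/\psi$. This function is increasing on $\mathbb R$, and $m(0)=0$. Fix $t\ge1$ and abbreviate $\lambda=\lambda(t)$. Let $S$ be a random variable on $(0,t/2)$ with density

$$\nu(s)=\frac2t\pi_t(s/t)=\lambda\exp\Big(-t\big(1-g(s/t)\big)-\int_0^s[m(t-r)-m(r)]\,dr\Big)\le\lambda.\tag{3.2}$$

Then (3.1) becomes

$$m(t)=\lambda+1-\frac1t-\frac{\nu(t/2)}2+\mathbb Em(S)-2\,\mathbb E\ln\frac tS.\tag{3.3}$$

We have $\nu(t/2)\le\lambda4^{-t}\le2$. Also $\mathbb P(\ln(t/S)>v)\le2e^{t-v}$, so $0\le\mathbb E\ln(t/S)\le t+2$. Thus

$$\lambda(t)-Ct\le m(t)\le\lambda(t)+1+m(t/2).$$

Iterating the upper bound gives $m(t)\le Ce^t$. The lower bound gives $m(t-1)-m(1)\ge\lambda/3$ for large $t$, and hence

$$\nu(s)\le\lambda e^{-\lambda\min(s,1)/3}.\tag{3.4}$$

Since $m(s)\le Cs$ on $[0,1]$, it follows that $\mathbb Em(S)+\nu(t/2)=O(1/\lambda)$. Therefore

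$$m(t)=\lambda(t)+O(t).\tag{3.5}$$

Insert (3.5) into (3.2). For $s\le9t/\lambda$, the integral there is $\lambda s+O(t^2/\lambda)$, and $t(1-g(s/t))=O(t^2/\lambda)$. So in this range $\nu(s)=\lambda e^{-\lambda s}(1+O(t^2/\lambda))$. By (3.4), larger $s$ contribute $O(te^{-3t})$ to $\mathbb E\ln(t/S)$. Consequently

$$\mathbb E\ln\frac tS=\int_0^\infty\ln\frac ts\;\lambda e^{-\lambda s}\,ds+O(t^3/\lambda)=t+\ln2+\gamma+O(t^4e^{-t}).$$

Now (3.3) gives $m(t)=\lambda(t)-2t-\alpha-1/t+O(t^4e^{-t})$. Integration proves (1.5).

### 3.3 Vertical lines

Let $z=t+iy$ with $t$ large. For $0\le u\le 1$, we have $|\psi(uz)|\le\psi(ut)$ and

$$|\psi'(uz)|\le\mathbb E\big[|Z|e^{utZ}\big]\le\psi'(ut)+2\,\mathbb E|Z|\le(m(ut)+C)\psi(ut).$$

So (3.1) and the bounds of §3.2 give, uniformly in $y\in\mathbb R$,

$$|\psi'(z)-\lambda(z)\psi(z)|\le Ct\,\psi(t).$$

Put $\phi_t(y)=\psi(t+iy)/\psi(t)$. Using also (3.5), we get

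$$\partial_y\phi=i\lambda(t+iy)\phi+O(t),\qquad\partial_t\phi=\big(\lambda(t+iy)-\lambda(t)\big)\phi+O(t).\tag{3.6}$$

For $0\le y\le1$, we have $\arg\lambda(t+iy)=y-\arctan(y/t)\in[0,1]$, so $\operatorname{Re}(i\lambda(t+iy))\le0$. Variation of constants in the first equation, and conjugation for negative $y$, give

$$\phi_t(y)=e^{J(t+iy)-J(t)}+O(t|y|)\qquad(|y|\le1).\tag{3.7}$$

For $r\in[t-1,t]$ and $y\ne0$,

$$\operatorname{Re}\big(\lambda(r+iy)-\lambda(r)\big)\le-\lambda(r)\Big(1-\frac r{\sqrt{r^2+y^2}}\Big)\le-a,\qquad a=c\lambda(t)\min(1,y^2/t^2).$$

Integrating the second equation of (3.6) over $[t-1,t]$ gives

$$|\phi_t(y)|\le e^{-a}+\frac{Ct}a\le\frac{Ct}{\lambda(t)}\Big(1+\frac{t^2}{y^2}\Big).\tag{3.8}$$

Now take $t=w$ in (2.3), noting that $w\sim\ln x$. Put $\delta=1/(20(k+1))$ and split the integral into three ranges.

* For $|y|\le x^{-2/5}$, we have $J(w+iy)-J(w)-ixy=-\lambda'(w)y^2/2+O(x^{-1/5})$, with $\lambda'(w)\sim x$. By (3.7), this range contributes $(1+o(1))\sqrt{2\pi/x}+O(wx^{-4/5})$.
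* By (3.8), the range $x^{-2/5}<|y|\le x^\delta$ contributes $O(x^{1/20}w^3x^{-3/5})=o(x^{-1/2})$.
* For $|y|>x^\delta$, Lemma 2.1 gives $|\phi_w(y)|\le C_q(w/|y|)^q$. With $q$ large, this range contributes $O(1/x)$.

The integral is therefore asymptotic to $\sqrt{2\pi/x}$. Together with (1.5), this proves Theorem 2. ∎

## 4. The left tail: proof of Theorem 1

### 4.1 The delay equation

Put $\chi(t)=\psi(-t)$ and $G(t)=t^{-2t}\chi(t)$, with $G(0)=1$. Equation (2.1) becomes

$$te^tG(t)=\int_0^tG(s)G(t-s)\,ds.\tag{4.1}$$

Choose $a$ such that $G(t)<2e^{at}$ on $[0,1]$. At a first point $t>1$ where this fails, (4.1) would give $G(t)\le4e^{-t}e^{at}<2e^{at}$. So the bound holds for all $t\geq0$.

By (4.1), any bound $G(t)\le Ce^{at}$ implies $G(t)\le C^2e^{(a-1)t}$. Thus $G$ decays faster than every exponential, and

$$H(z)=\int_0^\infty e^{zt}G(t)\,dt$$

is entire. Transforming (4.1) gives

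$$H'(z)=H(z-1)^2.\tag{4.2}$$

Convexity gives $0\le\chi'(t)\le\chi(t+1)$, so $t^{-2t}\chi'(t)\le e^2(t+1)^2G(t+1)$. Hence $G'$ is integrable, and integration by parts gives

$$|H(s+iy)|\le C/|y|\qquad(-1\le s\le0).\tag{4.3}$$

Define the meromorphic functions $M=H'/H$, $D=M'/M$ and $\rho=M'/M^2$. For these functions, a subscript $-$ means evaluation at $z-1$.

Logarithmic differentiation of $M(z)=H(z-1)^2/H(z)$ gives $D=2M_--M$. Rearranging and differentiating once more gives

$$M=\frac{2M_-}{1+\rho},\tag{4.4}$$

$$\rho'=M_-\big((1+\rho)\rho_--2\rho\big),\tag{4.5}$$

$$D'=M(D_--D)+DD_-.\tag{4.6}$$

**Lemma 4.1.** As $s\to+\infty$ along the real axis, $\rho(s)\to0$ and $M(s)\to\infty$. Also $\inf_{s\ge0}D(s)>0$.

*Proof.* The numbers $M(s)$ and $M'(s)$ are the mean and variance of the density $e^{st}G(t)/H(s)$ on $(0,\infty)$. Hence $0<M_-<M$, and $0<\rho<1$ by (4.4).

Choose $r_0<1$ greater than $\max_{[-1,0]}\rho$. At a first point $s>0$ with $\rho(s)=r_0$, equation (4.5) would give $\rho'\le M_-r_0(r_0-1)<0$, which is impossible. So $\bar\rho=\limsup\rho<1$, and $M\to\infty$ by (4.4).

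If $\bar\rho<r<1$, then eventually $\rho'\le M_-(r-(2-r)\rho)$, so $\bar\rho\le r/(2-r)$. Letting $r\downarrow\bar\rho$ gives $\bar\rho(1-\bar\rho)\le0$. Hence $\bar\rho=0$.

Finally, let $0<d<\min_{[-1,0]}D$. At a first point $s>0$ with $D(s)=d$, equation (4.6) would give $D'>0$, which is impossible. ∎

### 4.2 A zero-free half-strip

By Lemma 4.1 and continuity, there are $s_0$ and $\delta>0$ such that

$$H\ne0,\qquad|M|>1,\qquad|\arg M|<\tfrac14,\qquad|\rho|<\tfrac1{100}$$

at all points $s+iy$ with $s_0-1\le s\le s_0$ and $|y|\le\delta$. Put $\beta(s)=\frac1{100}e^{-(s-s_0)/4}$.

**Lemma 4.2.** At every point $z=s+iy$ with $s\ge s_0-1$ and $|y|\le\delta$,

$$H\ne0,\qquad|M|>1,\qquad|\arg M|<\tfrac12,\qquad|\rho|<\beta(s).$$

*Proof.* Fix $y$, and suppose that $s>s_0$ is the first point where one of these conditions fails.

The function $\rho$ is bounded on the horizontal segment to the left of $z$. So it has no pole at $z$, and $|\rho(z)|\le\beta(s)$. By (4.4), $M(z)$ is finite and $|M(z)|>1$. Since every zero of $H$ is a pole of $M$, we have $H(z)\ne0$. Iterating (4.4) back to the initial rectangle gives

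$$|\arg M(z)|\le\tfrac14+\tfrac2{100}\sum_{j\ge0}e^{-j/4}<\tfrac12 .$$

So the failure must be $|\rho(z)|=\beta(s)$, which forces $\partial_s|\rho|\ge\beta'(s)=-\beta(s)/4$. But $\operatorname{Re}M_-\ge|M_-|\cos\frac12$, so (4.5) gives

$$\partial_s|\rho|\le|M_-|\,\beta(s)\big(1.01\,e^{1/4}-2\cos\tfrac12\big)<-0.4\,\beta(s).$$

This is a contradiction. ∎

On this half-strip, (4.4) and the decay of $\rho$ give $|M(z)|\asymp2^s$. Let $L=\log H$ be the branch that is real on the real axis. Then $L(z+1)=2L(z)-\log M(z+1)$. Therefore the limit

$$\Lambda(z)=\lim_{n\to\infty}2^{-n}L(z+n)=L(z)-\sum_{j\ge1}2^{-j}\log M(z+j)\tag{4.7}$$

exists locally uniformly. It satisfies $\Lambda(z+1)=2\Lambda(z)$, and this relation extends it analytically to the whole strip $|y|<\delta$. By (4.4),

$$\Lambda'(z)=\lim_{n\to\infty}2^{-n}M(z+n)=M(z)\prod_{j\ge1}(1+\rho(z+j))^{-1}.\tag{4.8}$$

Let $s\to\infty$. Uniformly in $|y|<\delta$ and $j\geq1$, we have $M(z)\sim\Lambda'(z)$ and $\log M(z+j)=j\ln2+\log M(z)+o(1)$. Since $\sum j2^{-j}=2$, equation (4.7) gives $L=\Lambda+\log(4M)+o(1)$. Hence

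$$H'(z)=(4+o(1))\,\Lambda'(z)^2e^{\Lambda(z)}.\tag{4.9}$$

On the real axis $\Lambda'>0$. Also $\Lambda''(s)/\Lambda'(s)=\lim_nD(s+n)>0$ by Lemma 4.1. By the periodicity of $2^{-z}\Lambda(z)$, both $\Lambda'(s)$ and $\Lambda''(s)$ are of order $2^s$, and $\Lambda'''(s+iy)=O(2^s)$ for $|y|\le\delta/2$.

### 4.3 The moment generating function

For $t>0$, define $s=s(t)$ by $\Lambda'(s)=t$, and put

$$K(t)=2t\ln t+\Lambda(s)-st,\qquad B(t)=\frac{4t}{\sqrt{2\pi\Lambda''(s)}}.$$

These functions are real-analytic. Differentiation and the relation $s(2t)=s(t)+1$ give

$$K'(t)=2\ln t+2-s,\qquad K''(t)=\frac2t-\frac1{\Lambda''(s)},\qquad K(2t)=2K(t)+2\ell t.\tag{4.10}$$

The functions $B(t)/\sqrt t$, $tK''(t)$ and $t^2K'''(t)$ are invariant under $t\mapsto2t$.

**Lemma 4.3.** As $t\to\infty$, $\chi(t)\sim B(t)e^{K(t)}$.

*Proof.* For $|y|\le\delta/2$,

$$\Lambda(s+iy)-\Lambda(s)-ity=-\tfrac12\Lambda''(s)y^2+O(2^s|y|^3).$$

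Fix $\delta_1\in(0,\delta/2)$ so small that the real part of this expression is at most $-\Lambda''(s)y^2/4$ for $|y|\le\delta_1$.

We first bound $H$ for $|y|\ge\delta_1$. The ratio $H(\sigma+iy)/H(\sigma)$ is the characteristic function of a density. By (4.3) and compactness, its modulus is bounded away from $1$ for $-1\le\sigma\le0$ and $|y|\ge\delta_1$. So there are $c_0,C>0$ such that, in this range,

$$|H(\sigma+iy)|\le\epsilon(y)H(\sigma-c_0),\qquad\epsilon(y)=\min(1,C/|y|).\tag{4.11}$$

This bound extends to all $\sigma\ge0$, one unit interval at a time. Indeed, (4.2) and the bound on the earlier intervals give

$$|H(\sigma+iy)|\le\epsilon(y)H(-c_0)+\epsilon(y)^2\int_0^\sigma H(r-1-c_0)^2\,dr\le\epsilon(y)H(\sigma-c_0).$$

Thus $|H'(s+iy)|\le\epsilon(y)^2H'(s-c_0)$ for $s\geq 0$ and $|y|\ge\delta_1$. This bound is integrable in $y$, so Fourier inversion gives

$$tG(t)=\frac1{2\pi}\int_{\mathbb R}H'(s+iy)e^{-t(s+iy)}\,dy.$$

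By (4.9), the range $|y|\ge\delta_1$ contributes $O(t^2e^{\Lambda(s)-st-ct})$. On $|y|\le\delta_1$, substitute $y=v/\sqrt{\Lambda''(s)}$ and use (4.9) and dominated convergence. This range contributes

$$(1+o(1))\frac{4t^2}{\sqrt{2\pi\Lambda''(s)}}\,e^{\Lambda(s)-st}.$$

Multiplying by $t^{2t-1}$ proves the lemma. ∎

### 4.4 From the moment generating function to the tail

**Lemma 4.4.** There is $c>0$ such that $\Phi_\eta(-t)\le\exp(-ct\min(\eta^2,1))$ for all $t\ge1$ and all real $\eta$.

*Proof.* Let $\eta\ne0$ and $\epsilon=c\min(\eta^2,1)$. If $c\in(0,1]$ is small enough, then

$$\Phi_\eta(-t)<e^{-\epsilon(t+1)}\tag{4.12}$$

for $1\le t\le8$. For small $|\eta|$ this follows from Taylor's formula, because the exponentially tilted laws of $Z$ have variances bounded below and bounded third absolute moments. For large $|\eta|$ it follows from Lemma 2.1. For the remaining $\eta$ it follows from compactness, because these laws have densities.

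Suppose that (4.12) first fails at $t>8$. By convexity of $\ln\chi$, we have $\pi_{-t}(u)\le e^{-tg(u)}$. Also $g>0$ on $[0,1/8]$. So the set where $t\min(u,1-u)<1$ has $\pi_{-t}$-mass at most $2/t\le1/4$.

On that set, the product $\Phi_\eta(-ut)\Phi_\eta(-(1-u)t)$ is at most $e^{-\epsilon t}$, by (4.12) applied to the larger piece. Off that set, it is at most $e^{-\epsilon(t+2)}$. By (2.2),

$$\Phi_\eta(-t)\le e^{-\epsilon(t+1)}\big(\tfrac14e^{\epsilon}+\tfrac34e^{-\epsilon}\big)<e^{-\epsilon(t+1)},$$

because $1<e^\epsilon<3$. This is a contradiction. ∎

Let $\xi_t$ be the variable $\sqrt t\,(-Z-K'(t))$ under the tilted measure $e^{-tZ}d\mathbb P/\chi(t)$. Put $v(t)=tK''(t)$, which is bounded. Lemma 4.3 and Taylor's formula give, for each real $\theta$,

$$\ln\mathbb Ee^{\theta\xi_t}=\ln\frac{\chi(t+\theta\sqrt t)}{\chi(t)}-\theta\sqrt t\,K'(t)=\tfrac12v(t)\theta^2+o(1).$$

Consider a sequence $t\to\infty$ along which $v(t)\to v$. Convexity in $\theta$ forces $v\ge0$. The continuity theorem for moment generating functions then gives $\xi_t\Rightarrow N(0,v)$.

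By Lemma 4.4,

$$|\mathbb Ee^{i\theta\xi_t}|=\Phi_{\theta/\sqrt t}(-t)\le e^{-c\theta^2}\qquad(|\theta|\le\sqrt t).\tag{4.13}$$

Hence $v\ge2c$. Applying this to the sequences $2^jt_0$ shows that $K''(t_0)>0$ for every $t_0>0$.

Since $K'(2t)=K'(t)+\ell$, the function $K'$ is an increasing analytic diffeomorphism from $(0,\infty)$ onto $\mathbb R$. Define

$$R(x)=tx-K(t),\qquad\text{where }K'(t)=x.$$

Then $R$ is analytic, $R'(x)=t$ and $R''(x)=1/K''(t)$. By (4.10),

$$R(x+\ell)=2R(x),\qquad\frac{2R''(x)}{R'(x)}-1=\frac1{\Lambda''(s)K''(t)}>0.\tag{4.14}$$

Also $R(x)=R(x+\ell)-R(x)>0$. So $p(x)=e^{-\Gamma x}R(x)$ is positive, analytic and $\ell$-periodic.

Now use (2.3) with $t=R'(x)$, and substitute $y=\theta\sqrt t$. The integral becomes

$$\sqrt t\int_{\mathbb R}(1+i\theta/\sqrt t)^{k-1}\,\mathbb Ee^{i\theta\xi_t}\,d\theta.$$

For $|\eta|\ge1$, the geometric mean of the bounds in Lemmas 2.1 and 4.4 gives $\Phi_\eta(-t)\le C_qe^{-ct/2}|\eta|^{-q/2}$. So the range $|\theta|>\sqrt t$ is negligible.

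On the remaining range, apply (4.13) and dominated convergence along subsequences on which $v(t)$ converges. The whole expression is then asymptotic to $\sqrt{2\pi t/v(t)}=\sqrt{2\pi/K''(t)}$. With Lemma 4.3, this gives

$$(-1)^kF_-^{(k)}(x)\sim\frac{t^{k-1}B(t)e^{-R(x)}}{\sqrt{2\pi K''(t)}}=\frac2\pi\,\frac{t^k\,e^{-R(x)}}{\sqrt{\Lambda''(s)K''(t)}}.$$

By (4.14), this is the formula in Theorem 1.

### 4.5 The function $p$ is not constant

Suppose that $p$ is constant. Then $\ln t=\Gamma x+\text{const}$, and (4.10) gives

$$s=2\ln t+2-x=\log_2t+\text{const}.$$

So $\Lambda'(z)=a2^z$ for some $a>0$. We will show that $H$ then has the period $2\pi i/\ln2$, which contradicts (4.3).

The identity $D=2M_--M$ can be written as

$$M(z-1)=\tfrac12\big(M(z)+M'(z)/M(z)\big).\tag{4.15}$$

*Step 1: a periodic solution of (4.15).* Consider the analytic functions $V$ on $|\zeta|>10$ with supremum norm $\|V\|\le1$. Define

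$$(\mathcal TV)(\zeta)=\frac12V(2\zeta)+\frac{\ln2}2\cdot\frac{1+V'(2\zeta)}{1+V(2\zeta)/(2\zeta)}.$$

Cauchy's estimate gives $|V'(2\zeta)|\le\|V\|/10$, and clearly $|V(2\zeta)/(2\zeta)|\le\|V\|/20$. Hence

$$\|\mathcal TV\|\le0.5+0.35\cdot\frac{1.1}{0.95}<1.$$

The same estimates, applied to differences, show that $\mathcal T$ has Lipschitz constant at most

$$0.5+0.35\Big(\frac{0.1}{0.95}+\frac{1.1\cdot0.05}{0.95^2}\Big)<0.6.$$

So $\mathcal T$ has a fixed point $V$. Direct substitution shows that

$$\widetilde M(z)=a2^z+V(a2^z)$$

solves (4.15) in a right half-plane. It has period $\omega=2\pi i/\ln2$.

*Step 2: $M=\widetilde M$.* Put $M_n(z)=M(z+n)$, $\widetilde M_n(z)=\widetilde M(z+n)$ and $e_n=2^{-n}(M_n-\widetilde M_n)$.

By (4.8), both $2^{-n}M_n$ and $2^{-n}\widetilde M_n$ converge uniformly to $a2^z$ on the disc $|z|\le\delta/2$. So $e_n\to0$ uniformly there, and $|\log(M_n/\widetilde M_n)|\le C|e_n|$ for all $n\ge n_0$, with $n_0$ large. Subtracting the two instances of (4.15) gives

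$$e_{n-1}=e_n+2^{-n}\big(\log(M_n/\widetilde M_n)\big)'.$$

Let $E_n$ be the maximum of $|e_n|$ on the disc of radius $(1-1/n)\delta/2$ about $0$. Cauchy's estimate gives

$$E_{n-1}\le(1+Cn^22^{-n})E_n\qquad(n>n_0).$$

The product of these factors converges, and $E_n\to0$. Hence $E_{n_0}=0$. By the identity theorem, $M=\widetilde M$ in a right half-plane.

*Step 3: the contradiction.* Since $H'/H$ has period $\omega$, there is a constant $b\ne0$ with $H(z+\omega)=bH(z)$ for all $z$. Equation (4.2) forces $b=b^2$, so $b=1$. Thus $H(n\omega)=H(0)>0$ for every integer $n$. This contradicts (4.3), and completes the proof of Theorem 1. ∎

## 5. Finite $n$: proof of Theorem 3

We use Régnier's martingale [9]. Grow a binary tree from a single leaf by repeatedly splitting a uniformly chosen leaf. After $n$ steps, its internal path length has the law of $X_n$, and its $n+1$ leaves have mean depth $\bar d_n=(X_n+2n)/(n+1)$.

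If the next leaf to be split has depth $d$, then $\bar d_{n+1}-\bar d_n=(d-\bar d_n+2)/(n+2)$. Hence

$$\mathbb E\bar d_n=\sum_{j=2}^{n+1}\frac2j,\qquad Z_{n+1}-Z_n=\frac{d-\bar d_n}{n+2}.\tag{5.1}$$

The martingale $(Z_n)$ converges to $Z$ almost surely and in $L^2$ [9]. Let $(\mathcal F_n)$ be the filtration of the tree.

### Parts (a) and (b)

For $v\ge1$, the expected sum of $v^{\text{depth}}$ over the leaves at time $j$ is $\prod_{i=1}^j(1+(2v-1)/i)\le(ej)^{2v}$. Apply Markov's inequality with $v=\sqrt a$. For large $j$ and $a\ge\ln^3j$, this gives

$$\mathbb P(\text{the height at time }j\text{ exceeds }a)\le e^{-\frac12a\ln a+2a}\le j^{-2}e^{-\frac14a\ln a}.\tag{5.2}$$

We treat the two parts together, with the following notation.

* In case (a), put $F=F_+$, $h=5x+\ln^3n$ and $A=C\ln n$.
* In case (b), put $F=F_-$, $h=e^{\Gamma x}+\ln^3n$ and $A=Ce^{\Gamma x}$, and change the signs of $Z$ and of all the $Z_j$.

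If $C$ is large, Theorems 1 and 2 with $k=0,1$ give

$$-F'/F\le A\ \text{ on }(-\infty,x+1],\qquad e^{-\frac14h\ln h}=o(F(x)).$$

For the second claim, use $F_+(x)\ge F_+(h/5)=e^{-(1/5+o(1))h\ln h}$ in case (a), and $F_-(x)\ge e^{-Ch}$ in case (b).

Stop the martingale at the first time $j\ge n$ when the height exceeds $h_j=h(j/n)^{1/4}$. Call the limit of the stopped martingale $\widetilde Z$. For large $n$ we have $h_j\ge\ln^3j$ for all $j\geq n$, so (5.2) gives $\mathbb P(\widetilde Z\ne Z)=o(F(x))$.

By (5.1), the stopped increments are bounded by $h_j/(j+2)$. The squares of these bounds sum to at most $\tau^2:=2h^2/n$. The Azuma–Hoeffding inequality [5] gives

$$\mathbb P(|\widetilde Z-Z_n|>a\mid\mathcal F_n)\le2e^{-a^2/(2\tau^2)}.\tag{5.3}$$

In both cases the hypothesis on $x$ gives $A\tau\to0$. Put $\delta=\sqrt{\tau/A}$, so that $A\delta\to0$ and $\delta/\tau\to\infty$. By (5.3), uniformly in integers $i\ge0$,

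$$\mathbb P(Z_n>x-i\delta)\le(1+o(1))\,\mathbb P\big(\widetilde Z>x-(i+1)\delta\big)\le(1+o(1))\,e^{(i+1)A\delta}F(x).\tag{5.4}$$

The case $i=0$ is the required upper bound.

For the lower bound, split according to which interval $(x-i\delta,\,x-(i-1)\delta]$ contains $Z_n$. By (5.3),

$$(1-o(1))F(x)\le\mathbb P(\widetilde Z>x+\delta)\le\mathbb P(Z_n>x)+2\sum_{i\ge1}\mathbb P(Z_n>x-i\delta)\,e^{-i^2\delta^2/(2\tau^2)}.$$

By (5.4), the sum is $o(F(x))$. ∎

### Part (c)

Index trees by their number $N=n+1$ of leaves, and put $\chi_N(t)=\mathbb Ee^{-tZ_{N-1}}$. By Jensen's inequality and Fatou's lemma, $\chi_N\uparrow\chi$. By Dini's theorem, the convergence is locally uniform. We claim that

$$\ln\chi_N(t)=K(t)+o(t)\qquad\text{as }t\to\infty\text{ with }t/N\to0.\tag{5.5}$$

For $0<\theta\le1$, put $\Delta(N)=\ln\chi_N(\theta N)-\ln\chi(\theta N)\le0$, and write $t=\theta N$.

The root divides the leaves into independent subtrees with $i$ and $N-i$ leaves, where $i$ is uniform on $\{1,\dots,N-1\}$. The mean depth is $1$ plus the weighted mean of the two subtrees' mean depths. After centering by (5.1), the additive term is $g(i/N)+O(1/N)$. Therefore

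$$e^{\Delta(N)}=\frac1{N-1}\sum_{i=1}^{N-1}\pi_{-t}(i/N)\,e^{\Delta(i)+\Delta(N-i)+O(\theta)}.$$

For large $t$, keep only the terms with $|i/N-1/2|\le1/t$. They form a fraction at least $1/t$ of all terms, and they satisfy $g(i/N)=-\ell+O(t^{-2})$. Convexity of $\ln\chi$, Lemma 4.3 and (4.10) give

$$\pi_{-t}(i/N)\ge c\,\frac{\chi(t/2)^2e^{\ell t}}{\chi(t)}\ge c\sqrt t .$$

So there is $T$, independent of $\theta$, such that for $t\ge T$,

$$\Delta(N)\ge\min_{N/3\le i\le2N/3}\big(\Delta(i)+\Delta(N-i)\big)-\ln t.\tag{5.6}$$

Given $\varepsilon>0$, enlarge $T$ so that $\sqrt t-\varepsilon t\le-1$ and $\ln t\le\frac13\sqrt t$ for $t\ge T/3$. For all small $\theta$, locally uniform convergence gives

$$\Delta(N)\ge\sqrt{\theta N}-\varepsilon\theta N$$

whenever $T/3\le\theta N\le T$. Since $\sqrt u+\sqrt{1-u}\ge4/3$ on $[1/3,2/3]$, induction using (5.6) extends this bound to all larger $N$. With Lemma 4.3, this proves (5.5).

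Note that $R(x)\asymp R'(x)\asymp e^{\Gamma x}=o(n)$. Chernoff's bound at $t=R'(x)$ therefore gives $\mathbb P(Z_n<-x)\le e^{-(1+o(1))R(x)}$.

For the converse, fix $\eta\in(0,1)$ and take $t=R'(x+\eta)$. Let $\mathbb Q$ be the tilted measure $e^{-tZ_n}d\mathbb P/\chi_N(t)$. Apply (5.5) at $t$ and at $(1\pm a)t$, and use $K''(t)=O(1/t)$. For small fixed $a>0$, Chernoff's bound gives

$$\mathbb Q\big(|Z_n+x+\eta|\ge\eta\big)\le2e^{(Ca^2-a\eta+o(1))t}\to0.$$

Hence

$$\mathbb P(Z_n<-x)\ge(1-o(1))\,\chi_N(t)e^{-t(x+2\eta)}=e^{-R(x+\eta)-\eta t+o(t)}\ge e^{-(1+C\eta+o(1))R(x)}.$$

Letting $\eta\downarrow0$ completes the proof. ∎

## 6. Other smoothing transforms

Alsmeyer and Dyszewski also considered the median-of-three and two-dimensional quadtree equations. They bounded the left tails of both by $e^{-cx\ln x}$. The true order follows from a general argument that does not need the delay equation.

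**Proposition 4.** Let $b\ge2$, and let $T_1,\dots,T_b\in[0,1)$ be random weights with sum $1$. Put $\mathcal H=-\sum_jT_j\ln T_j$ and $\mu=\mathbb E\mathcal H$. Suppose that $\mathcal H<\ln b$ almost surely, and that $\mathbb P(\mathcal H>\ln b-\varepsilon)\ge\varepsilon^q$ for some $q>0$ and all small $\varepsilon$. Let $X$ be the centered, square-integrable solution of

$$X\overset d=\sum_{j=1}^bT_jX^{(j)}+1-\mathcal H/\mu,$$

where the $X^{(j)}$ are independent copies of $X$, independent of the weights. Then, as $x\to\infty$,

$$-\ln\mathbb P(X<-x)\asymp e^{x/\kappa},\qquad\kappa=\frac1\mu-\frac1{\ln b}.$$

For median-of-three Quicksort, $\kappa=12/7-1/\ln2$. For two-dimensional quadtrees, $\kappa=1-1/\ln4$.

*Proof.* The additive term is bounded, no weight equals $1$, and the second largest weight is at most $1/2$. By [1, Section 3], $\chi_X(t)=\mathbb Ee^{-tX}$ is therefore finite for all $t$.

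Put $a(t)=\ln\chi_X(t)-\kappa t\ln t$ and $I=1-\mathcal H/\ln b>0$. The fixed-point equation becomes

$$e^{a(t)}=\mathbb E\exp\Big(\sum_ja(T_jt)-tI\Big).$$

For an upper bound we follow [6]. Choose $t_0$ with $\mathbb Ee^{-t_0I}<e^{1-b}$, and then $C$ with $a(t)<1+Ct$ on $[0,t_0]$. At a first point of failure, we would have $e^{a(t)}\le e^{b+Ct}\,\mathbb Ee^{-tI}<e^{1+Ct}$. So the bound holds for all $t\geq0$.

For a lower bound, convexity of $\ln\chi_X$ gives $\prod_j\chi_X(T_jbt)\ge\chi_X(t)^b$. Thus, for $t\ge1$,

$$a(bt)\ge b\,a(t)+\ln\mathbb Ee^{-bt(\ln b-\mathcal H)/\mu}\ge b\,a(t)-C\ln(2t).$$

Divide by $bt$ and iterate, starting from $t\in[1,b]$. The errors are summable, so $a(t)\ge-Ct$. Hence $\ln\chi_X(t)=\kappa t\ln t+O(t)$ for $t\ge1$.

Chernoff's bound at $t=ce^{x/\kappa}$, with $c$ small, gives $\mathbb P(X<-x)\le e^{-t}$. In the other direction, the Paley–Zygmund inequality gives

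$$\mathbb P\big(e^{-tX}>\tfrac12\chi_X(t)\big)\ge\frac{\chi_X(t)^2}{4\chi_X(2t)}\ge e^{-Ct}.$$

On this event $-X>\kappa\ln t-C$. Taking $t=e^{(x+C)/\kappa}$ completes the proof. ∎
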